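\documentclass[12pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sineb}{\operatorname{Sine}_{\beta}}
\newcommand{\HPb}{\operatorname{HP}_{\beta,\delta}}
\newcommand{\ed}{\stackrel{d}{=}}

\title{On the Hua--Pickrell density for complex $\delta$, and differential equations for the $\Sineb$ pair correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
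\maketitle

\begin{abstract}
Qu and Valk\'o expressed the pair correlation function of $\Sineb$, and more generally the density of the Hua--Pickrell process $\HPb$ with $\delta>0$, through a diffusion and through an infinite system of differential equations. We extend their formula to all complex $\delta$ with $\Re\delta>-1/2$, which solves a problem that they posed. We then determine exactly when the infinite system can be replaced by one ordinary differential equation. If $\beta$ is rational, or if $\delta=n-s\beta/2$ with integers $n,s\ge0$, the density solves a linear equation with polynomial coefficients. In every other case it solves no algebraic differential equation. In particular, the pair correlation function of $\Sineb$ is holonomic for rational $\beta$ and differentially transcendental for irrational $\beta$.
\end{abstract}

\section{Introduction}

The $\Sineb$ process describes the particles in the bulk of a large beta-ensemble \cite{VV09,KS}. It is the $\delta=0$ member of the Hua--Pickrell family. Let $\beta>0$, $\delta\in\C$, and consider $N$ angles in $[-\pi,\pi)$ with joint density proportional to
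\[
\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta\prod_k(1-e^{-i\theta_k})^{\delta}(1-e^{i\theta_k})^{\bar\delta}.
\]
This function is integrable exactly when $\Re\delta>-1/2$. In that range the points $N\theta_j$ converge to a point process $\HPb$ \cite{AN21,LV}. We write $\rho_{\beta,\delta}$ for its one-point function, that is, the density of its expected counting measure.

Qu and Valk\'o \cite[Proposition 10]{QV} showed that the pair correlation function of $\Sineb$ is
\begin{equation}\label{eq:palm}
\rho^{(2)}_\beta(0,\lambda)=\frac1{2\pi}\rho_{\beta,\beta/2}(\lambda).
\end{equation}
For real $\delta>0$ they wrote $\rho_{\beta,\delta}$ as a series in the Fourier moments of a diffusion \cite[Theorems 1 and 11]{QV}. These moments solve an infinite system of differential equations. For integer $\delta$, and so for $\Sineb$ with even $\beta$, finitely many of the equations suffice. We find the full range of parameters in which the series representation holds, and the full range in which a finite description by differential equations exists.

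\subsection{Results for general $\beta$ and $\delta$}

Throughout the paper
\[
\kappa=\beta/2>0,\qquad \delta=\delta_1+i\delta_2,\qquad \delta_1>-1/2,
\]
and $(x)^{\uparrow k}=x(x+1)\cdots(x+k-1)$. We extend the probability density
\[
h_\delta(\theta)=\frac{|\Gamma(1+\delta)|^2}{2\pi\Gamma(1+2\delta_1)}\,\big(2\sin\tfrac\theta2\big)^{2\delta_1}e^{\delta_2(\theta-\pi)},\qquad 0<\theta<2\pi,
\]
periodically, with $h_\delta(0)=0$. Let $Z$ be a two-sided complex Brownian motion whose real and imaginary parts are independent and standard. Let $\alpha_\lambda(u)$, $u\le0$, solve
\begin{equation}\label{eq:sde}
d\alpha_\lambda=\lambda\tfrac\beta4e^{\beta u/4}du+\Re\big[(e^{-i\alpha_\lambda}-1)(dZ-i\delta\,du)\big],\qquad \lim_{u\to-\infty}\alpha_\lambda(u)=0,
\end{equation}
and put $q_k(\lambda)=E[e^{ik\alpha_\lambda(0)}]$ for $k\in\Z$.

\begin{theorem}[One-point function for complex $\delta$]\label{thm:density}
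For all $\beta>0$ and $\Re\delta>-1/2$, the process $\HPb$ has a one-point function that is smooth on $\R\setminus\{0\}$. It is given by
\begin{equation}\label{eq:density}
\rho_{\beta,\delta}(\lambda)=E[h_\delta(\alpha_\lambda(0))]=\frac1{2\pi}+\frac1\pi\,\Re\sum_{k=1}^\infty\frac{(-\bar\delta)^{\uparrow k}}{(1+\delta)^{\uparrow k}}\,q_k(\lambda).
\end{equation}
The terms decay faster than every power of $k$, uniformly for $|\lambda|\ge\lambda_0>0$. On $(0,\infty)$ the functions $q_k$ form the only solution of
\begin{equation}\label{eq:system0}
q_k'=ikq_k+\frac{k}{\kappa\lambda}\Big[(k-\bar\delta)(q_{k+1}-q_k)+(k+\delta)(q_{k-1}-q_k)\Big],\qquad k\in\Z,\quad q_0=1,
\end{equation}
that is a positive definite sequence for every $\lambda$.
\end{theorem}

This solves Problem 2 of \cite{QV}. Note that for $\delta_1<0$ the function $h_\delta$ is unbounded, and the coefficients in \eqref{eq:density} are not absolutely summable.

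Call the pair $(\beta,\delta)$ \emph{solvable} if
\[
\beta\in\mathbb Q\qquad\text{or}\qquad \delta=n-s\beta/2\quad\text{for some integers }n,s\ge0 .
\]
The finite systems in \cite{QV} cover the case $s=0$.

\begin{theorem}[Differential equations for the one-point function]\label{thm:dichotomy}
Let $\beta>0$, $\Re\delta>-1/2$ and $\rho=\rho_{\beta,\delta}$.
\begin{enumerate}
\item[(a)] If $(\beta,\delta)$ is solvable, then $\rho$ satisfies on $(0,\infty)$ a nontrivial homogeneous linear differential equation with polynomial coefficients.
\item[(b)] If $(\beta,\delta)$ is not solvable, then there is no $r\ge0$ and no nonzero complex polynomial $P$ such that $P(\lambda,\rho(\lambda),\partial_\lambda\rho(\lambda),\dots,\partial_\lambda^r\rho(\lambda))=0$ for all large $\lambda$.
\end{enumerate}
\end{theorem}

The proof of part (b) needs the amplitudes of all the oscillating terms of $\rho_{\beta,\delta}$ at infinity. Put $\sigma_k=2k(k+i\delta_2)/\kappa$.

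\begin{proposition}[Large $\lambda$ expansion]\label{prop:expansion}
As $\lambda\to+\infty$,
\begin{equation}\label{eq:expansion}
2\pi\rho_{\beta,\delta}(\lambda)\sim\sum_{k\in\Z}e^{ik\lambda}\lambda^{-\sigma_k}\Big(a_k+\sum_{j\ge1}a_{k,j}\lambda^{-j}\Big).
\end{equation}
This means that the terms with $\Re\sigma_k+j<m$ give the left side up to $O(\lambda^{-m})$, for every $m$. The expansion may be differentiated term by term. We have $a_0=1$, $a_{-k}=\bar a_k$, and for $k\ge1$
\begin{equation}\label{eq:ak}
a_k=-e^{-i\pi\delta_1/\kappa}\,
\frac{\Gamma\big(\frac{\delta+k}\kappa\big)\,\Gamma\big(1+\frac k\kappa\big)}
{\Gamma\big(\frac{\bar\delta+1-k}\kappa\big)\,\Gamma\big(1+\frac{1-k}\kappa\big)}\;a_{k-1}.
\end{equation}
\end{proposition}

The poles of the denominator in \eqref{eq:ak} show that some $a_k$ vanishes if and only if $(\beta,\delta)$ is solvable.

\subsection{Results for $\Sineb$}

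If $\kappa=n-s\kappa$ then $\beta$ is rational. Hence \eqref{eq:palm} and Theorem \ref{thm:dichotomy} give the following.

\begin{corollary}\label{cor:sine}
For rational $\beta$, the function $\rho^{(2)}_\beta(0,\lambda)$ satisfies on $(0,\infty)$ a linear differential equation with polynomial coefficients. For irrational $\beta$ it satisfies no algebraic differential equation there.
\end{corollary}

For rational $\beta$ we can also remove the diffusion from the formula. Let $\beta=2n/s$ with integers $n\ge1$ and $s\ge2$. For $1\le j<s$ take independent random variables $G_j$ and $\Theta_j$, where $G_j$ is gamma distributed with shape $1+(2j+1)\kappa$ and rate one, and $\Theta_j$ has density $h_{j\kappa}$. Starting from $\psi_s=\theta$, define angles modulo $2\pi$ by
\[
\cot\frac{\varphi_j}2=\cot\frac{\psi_{j+1}}2+\frac{4G_j}{\beta\lambda},\qquad \psi_j=\varphi_j-\Theta_j,\qquad j=s-1,\dots,1 .
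\]
Let $q_{k,n}$ denote the function $q_k$ for the parameters $\beta$ and $\delta=n$. For $|k|\le n$ it is entire, and its power series is given in \cite[Theorem 20]{QV}.

\begin{theorem}[A finite formula for rational $\beta$]\label{thm:formula}
For $\beta=2n/s$ and $\lambda>0$,
\[
\rho^{(2)}_\beta(0,\lambda)=\frac1{4\pi^2}\sum_{k=-n}^n(-1)^k\frac{\binom{2n}{n+k}}{\binom{2n}n}\,q_{k,n}(\lambda)\int_0^{2\pi}e^{-ik\theta}E[h_\kappa(\varphi_1)]\,d\theta .
\]
\end{theorem}

The last factor is an integral of an elementary function of $2s-2$ variables. For odd integer $\beta$ it is a double integral. Proposition \ref{prop:finite} gives a formula of this kind for the other solvable pairs.

\subsection{Strategy of the proof}

A primitive of $h_\delta$ is a scale function for \eqref{eq:sde} with the $\lambda$ term removed. Formula \eqref{eq:density} follows from It\^o's formula after a cutoff near $2\pi\Z$. The error caused by the cutoff tends to zero precisely when $\delta_1>-1/2$.

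For the other results we place \eqref{eq:system0} in a family of systems that is symmetric in two parameters $\delta$ and $\eta$. The original system has $\eta=0$. An explicit positive integral operator lowers either parameter by $\kappa$, and the system closes when either parameter is a nonnegative integer. For a solvable pair we can reach $(\delta,0)$ from a closed system in finitely many steps.

In general we can still reach $(\delta,n-s\kappa)$, which can be arbitrarily close to $(\delta,0)$. This lets us compute the amplitudes $a_k$ from a Selberg integral. An algebraic differential equation would force polynomial relations among $a_k,a_{k+1},\dots$, and the gamma functions in \eqref{eq:ak} exclude them.

\subsection{Historical background}

The correlation functions for $\beta=1,2,4$ are classical. For even $\beta$, Forrester found a $\beta$-fold integral for the pair correlation and its large $\lambda$ expansion \cite[Chapter 13]{ForBook}. Linear differential equations for such integrals appear in \cite{FR,For21}. Circular Jacobi ensembles with even $\beta$ are treated in \cite{Liu,FLT}.

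For rational $\beta$, Ha \cite{Ha} and Okounkov \cite{Ok} used Jack polynomials to derive multiple integrals for the limiting correlations of the circular ensemble. Integrals of that type are holonomic, so the rational half of Corollary \ref{cor:sine} is to be expected from their work. We do not use their formulas. For $\delta=\beta/2$, the form of \eqref{eq:expansion} was predicted by Haldane \cite{Hal}, and the amplitudes by Gangardt and Kamenev \cite{GK}.

Several of our tools have earlier sources. The parameter shift is a product of two reflections. It is modeled on the affine Weyl group symmetries of quantum Painlev\'e equations \cite{Nag} and on the complex powers used in \cite{MFF}. Its probabilistic form was suggested by the Palm measure and the gamma spectral weights in \cite{VVPalm}. Related continued fractions for diffusions are studied in \cite{CT}. The integration by parts in the Appendix is Aomoto's \cite{Ao}. We also adapt standard arguments about holonomic functions and hypergeometric terms \cite{St,PWZ}.

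\subsection{Recent results}

Assiotis and Najnudel \cite{AN26} represented all correlation functions of $\Sineb$ through the stochastic zeta function, and Dumaz and Malvy \cite{DM} bounded their decay. Assiotis \cite{As} found the leading term of the truncated pair correlation. He obtains its coefficient by continuation from even $\beta$. Our computation of $a_k$ likewise starts from Selberg integrals, but uses the parameter shift.

For $\delta=0$, Li, Qu, Valk\'o and Vir\'ag \cite{LQVV} proved stretched exponential decay of $q_k$ and uniqueness of bounded solutions of \eqref{eq:system0}. They also showed that the pair correlation is analytic in $\beta$. Fang \cite{Fang} matched the finite system of \cite{QV} with Forrester's integral, which is close to the first step in Section \ref{subs:selberg}. A closed formula for $\beta=6$ is given in \cite{six}.

Our proof of Theorem \ref{thm:dichotomy}(a) is constructive, but it does not control the order well. We also do not match Theorem \ref{thm:formula} with Okounkov's integral, which is Problem 1 of \cite{QV}.

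\begin{problem}
For rational $\beta$, find the least order of a linear differential equation with polynomial coefficients satisfied by $\rho^{(2)}_\beta(0,\lambda)$.
\end{problem}

\subsection{Outline of the paper}

Section \ref{sec:prelim} introduces the two-parameter systems and the shift. Theorem \ref{thm:density} is proved in Section \ref{sec:density}. Section \ref{sec:solvable} proves Theorems \ref{thm:dichotomy}(a) and \ref{thm:formula}, and Section \ref{sec:analytic} proves Proposition \ref{prop:expansion} and Theorem \ref{thm:dichotomy}(b). Two computations are postponed to the Appendix.

\section{Preliminaries on the phase diffusion}\label{sec:prelim}

\subsection{The $\HPb$ process}

We use the following result of Li and Valk\'o \cite[Theorem 20]{LV}, valid for all $\Re\delta>-1/2$. The family of equations \eqref{eq:sde} has a unique solution. Almost surely $\lambda\mapsto\alpha_\lambda(0)$ is continuous and strictly increasing, with $\alpha_0(0)=0$. If $\Theta$ has density $h_\delta$ on $(0,2\pi)$ and is independent of $Z$, then
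\begin{equation}\label{eq:shoot}
\HPb\ed\{\lambda\in\R:\ \alpha_\lambda(0)\in\Theta+2\pi\Z\}.
\end{equation}
A shift of time and uniqueness give
\begin{equation}\label{eq:scale}
\alpha_\lambda(u)\ed\alpha_{\lambda e^{\beta u/4}}(0).
\end{equation}
The process $-\alpha_{-\lambda}$ solves \eqref{eq:sde} with $\bar\delta$ and $-\bar Z$ in place of $\delta$ and $Z$, and $h_{\bar\delta}(\theta)=h_\delta(-\theta)$. We may therefore assume from now on that $\lambda>0$.

Let $c_k(\delta)=\int_0^{2\pi}h_\delta(\theta)e^{-ik\theta}d\theta$. On $(0,2\pi)$ we have $h_\delta'/h_\delta=\delta_1\cot(\theta/2)+\delta_2$. The function $\sin(\theta/2)h_\delta(\theta)e^{-i(k+1/2)\theta}$ vanishes at both ends of this interval, and integrating its derivative gives
\begin{equation}\label{eq:ck}
(k+1+\delta)\,c_{k+1}(\delta)=(k-\bar\delta)\,c_k(\delta),\qquad k\in\Z .
\end{equation}
Thus $c_k(\delta)=(-\bar\delta)^{\uparrow k}/(1+\delta)^{\uparrow k}$ for $k\ge0$, and $c_{-k}=\bar c_k$. If $\delta=n$ is an integer, then $c_k=0$ for $|k|>n$. Otherwise no $c_k$ vanishes.

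\subsection{A two-parameter family of systems}

Let $\T=\R/2\pi\Z$, $D=\partial_\theta$, $e_k=e^{ik\theta}$ and $\tau=2/(\kappa\lambda)$. Define operators on $C^\infty(\T)$ by
\[
X=(1-\cos\theta)(D-\delta_2)-\delta_1\sin\theta,\qquad H=\sin\theta\,(D-\delta_2)-\delta_1\cos\theta .
\]
Direct computation gives
\begin{equation}\label{eq:comm}
[D,X]=H,\qquad [H,X]=X,\qquad X(h_\delta f)=(1-\cos\theta)h_\delta f'\quad\text{on }(0,2\pi).
\end{equation}
For $\eta=\eta_1+i\eta_2\in\C$ set
\[
\cL_{\delta,\eta}=(1+\tau X)D-\tau\eta_2X-\tau\eta_1H .
\]
This is a diffusion generator plus a real potential. It acts on Fourier modes by
\begin{multline}\label{eq:modes}
\cL_{\delta,\eta}e_k=ike_k+\frac1{\kappa\lambda}\Big[(k-\bar\delta)(k-\bar\eta)e_{k+1}\\
-2(k+i\delta_2)(k+i\eta_2)e_k+(k+\delta)(k+\eta)e_{k-1}\Big].
\end{multline}
In particular $\cL_{\delta,\eta}=\cL_{\eta,\delta}$.

A \emph{$(\delta,\eta)$-solution} is a family $(\mu_\lambda)_{\lambda>0}$ of nonzero finite positive measures on $\T$ such that $\frac d{d\lambda}\mu_\lambda(e_k)=\mu_\lambda(\cL_{\delta,\eta}e_k)$ for all $k$. By Fourier expansion it satisfies
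\begin{equation}\label{eq:weak}
\frac d{d\lambda}\mu_\lambda(f)=\mu_\lambda\big((\partial_\lambda+\cL_{\delta,\eta})f\big)
\end{equation}
for all smooth $f(\lambda,\theta)$. The equation with $k=0$ gives
\begin{equation}\label{eq:mass}
\Big|\frac d{d\lambda}\log\mu_\lambda(\T)\Big|\le\frac{4|\delta\eta|}{\kappa\lambda}.
\end{equation}

We will use the following compactness property. Suppose that a sequence of solutions has convergent parameters, and masses that are locally bounded away from $0$ and $\infty$. By \eqref{eq:modes} each Fourier coefficient is locally equicontinuous in $\lambda$. So a subsequence converges weakly, for every $\lambda$, to a solution with the limiting parameters.

Let $\chi_\eps:\T\to[0,1]$ be smooth, zero within distance $\eps$ of $0$, and one beyond distance $2\eps$. We choose it so that $|\chi_\eps'|\le C/\eps$ and $\chi_\eps$ increases as $\eps\downarrow0$. By \eqref{eq:comm},
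\begin{equation}\label{eq:cutoff}
\|X(h_\delta\chi_\eps)\|_\infty=O(\eps^{1+2\delta_1}).
\end{equation}

Let $\nu^\delta_\lambda$ be the law of $\alpha_\lambda(0)$ modulo $2\pi$. The generator of \eqref{eq:sde} is $\lambda\frac\beta4e^{\beta u/4}D+XD$. Hence It\^o's formula and \eqref{eq:scale} show that $\nu^\delta$ is a $(\delta,0)$-solution. Equivalently, the $q_k$ solve \eqref{eq:system0}.

\begin{proposition}\label{prop:unique}
Every $(\delta,0)$-solution is a constant multiple of $\nu^\delta$.
\end{proposition}

\begin{proof}
By \eqref{eq:mass} such a solution $\mu$ has constant mass, which we take to be one. Fix $\lambda$ and $u_0<0$. The coefficients of \eqref{eq:sde} are smooth, so its backward Kolmogorov equation has smooth solutions. Inserting them in \eqref{eq:weak} shows that $\mu_\lambda$ is the law of $\alpha(0)$, where $\alpha$ solves the equation in \eqref{eq:sde} on $[u_0,0]$ with initial law $\mu_{\lambda e^{\beta u_0/4}}$. Construct $\tilde\alpha$ from $\nu^\delta$ in the same way and with the same noise, and put $\Delta=(\alpha-\tilde\alpha)/2$. It suffices to show that $\sin\Delta(0)\to0$ in probability as $u_0\to-\infty$.

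Let $\omega$ be a weak limit point of $|u_0|^{-1}\int_{u_0}^0P(\alpha(u)\in\cdot)\,du$ on $\T$. The first drift term in \eqref{eq:sde} has integral at most $\lambda$, so It\^o's formula gives $\omega(Xf')=0$ for all $f\in C^\infty(\T)$. On $(0,2\pi)$ take $f'=h_\delta\chi_\eps\cdot(\theta-\theta_\eps)$, with $\theta_\eps\in(0,2\pi)$ chosen so that $\int f'=0$. Then
\[
Xf'=(1-\cos\theta)h_\delta\chi_\eps+O(\eps^{1+2\delta_1}).
\]
Letting $\eps\to0$, we see that $\omega$ is the point mass at $0$. The same holds for $\tilde\alpha$.

If $\sin\Delta(u_0)=0$ then $\sin\Delta(0)=0$. Otherwise It\^o's formula gives, with a standard Brownian motion $W$,
\[
d\log|\sin\Delta|=\cos\Delta\,dW-\tfrac12\big(1+\Re(\delta e^{-i\alpha})+\Re(\delta e^{-i\tilde\alpha})\big)du .
\]
After division by $|u_0|$, the integral of the right side over $[u_0,0]$ tends in probability to $-\frac12-\delta_1<0$. This proves the claim.
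\end{proof}

\subsection{Shifting a parameter}

For $t\in\R$ let $\phi_t$ be the M\"obius map of $\T$ that fixes $0$ and satisfies $\cot(\phi_t(\theta)/2)=\cot(\theta/2)+t$. By \eqref{eq:comm} the group $U_t=e^{-tX}$ is
\begin{equation}\label{eq:Ut}
U_tf(\theta)=\frac{h_\delta(\theta)}{h_\delta(\phi_t(\theta))}f(\phi_t(\theta))
=\phi_t'(\theta)^{-\delta_1}e^{\delta_2(\theta-\phi_t(\theta))}f(\phi_t(\theta)),\qquad 0<\theta<2\pi .
\end{equation}
The last expression is smooth across $0$. So $U_t$ is a positive operator, and its norm on each $C^r(\T)$ grows at most polynomially in $t$.

Let $G$ be gamma distributed with shape $b>0$ and rate one, and let $\Theta$ have density $h_\xi$, where $\Re\xi>-1/2$. Define
\[
F_bf=E[U_{\tau G}f],\qquad C_\xi f(\theta)=E[f(\theta-\Theta)].
\]
For $\eta_1>-1/2$ and a family of measures $\mu$, set
\[
(\cT_{\delta,\eta}\mu)_\lambda(f)=\mu_\lambda(C_{\eta+\kappa}F_bf),\qquad b=1+\kappa+2\eta_1 .
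\]

\begin{proposition}\label{prop:shift}
With this value of $b$,
\begin{equation}\label{eq:intertwine}
(\partial_\lambda+\cL_{\delta,\eta+\kappa})\,C_{\eta+\kappa}F_b=C_{\eta+\kappa}F_b\,(\partial_\lambda+\cL_{\delta,\eta}).
\end{equation}
Consequently $\cT_{\delta,\eta}$ maps $(\delta,\eta+\kappa)$-solutions to $(\delta,\eta)$-solutions.
\end{proposition}

\begin{proof}
Since $C_\xi e_k=c_k(\xi)e_k$, equations \eqref{eq:ck} and \eqref{eq:modes} give
\begin{equation}\label{eq:reflection}
\cL_{\delta,\xi}\,C_\xi=C_\xi\,\cL_{\delta,-1-\bar\xi}.
\end{equation}
We use this with $\xi=\eta+\kappa$, for which $-1-\bar\xi=\eta-b$.

From \eqref{eq:comm} we get $HU_t=U_t(H-tX)$ and $DU_t=U_t(D-tH+\frac12t^2X)$. Average these with $t=\tau G$, and write $\dot F_b$ for the $\lambda$-derivative of $F_b$. We obtain
\begin{gather*}
DF_b=F_bD-b\tau F_{b+1}H+\tfrac12b(b+1)\tau^2F_{b+2}X,\\
HF_b=F_bH-b\tau F_{b+1}X,\qquad \dot F_b=\tfrac12b\kappa\tau^2F_{b+1}X .
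\end{gather*}
Moreover $X$ commutes with $F_b$, and integration by parts in the gamma variable gives $(1+\tau X)F_{b+1}=F_b$. Therefore
\[
\dot F_b+\cL_{\delta,\eta-b}F_b=F_b\cL_{\delta,\eta}+\tfrac12b\big(b+1+\kappa+2(\eta_1-b)\big)\tau^2F_{b+1}X .
\]
The last term vanishes by the choice of $b$. This proves \eqref{eq:intertwine}. The second claim follows from \eqref{eq:weak} and the positivity of the two operators.
\end{proof}

We apply this with the parameters interchanged. The family $\nu^{\delta+\kappa}$ is a $(0,\delta+\kappa)$-solution, and $\cT_{0,\delta}$ preserves total mass. Hence Proposition \ref{prop:unique} gives
\begin{equation}\label{eq:step}
\nu^\delta=\cT_{0,\delta}\,\nu^{\delta+\kappa}.
\end{equation}
In words: take a sample from $\nu_\lambda^{\delta+\kappa}$, subtract an independent angle with density $h_{\delta+\kappa}$, and apply $\phi_{\tau G}$ with an independent $G$ of shape $1+\kappa+2\delta_1$. The result has law $\nu^\delta_\lambda$.

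\section{The one-point function for complex $\delta$}\label{sec:density}

\begin{lemma}\label{lem:smooth}
For all $r,j\ge0$ and $\lambda_0>0$ there is a $C$ with $|\partial_\lambda^jq_k(\lambda)|\le C(1+|k|)^{-r}$ for all $k\in\Z$ and $\lambda\ge\lambda_0$.
\end{lemma}

\begin{proof}
Choose $s\ge1$ so large that $h_{\delta+s\kappa}\in C^r(\T)$, and iterate \eqref{eq:step} $s$ times starting from $\nu^{\delta+s\kappa}_\lambda$. The first subtraction produces a density whose $C^r$ norm is bounded uniformly in $\lambda$. Later subtractions do not increase this norm. Each map $\phi_{\tau G}$ increases it at most by a polynomial in $\tau G$, whose expectation is bounded for $\lambda\ge\lambda_0$. So $\nu^\delta_\lambda$ has a density that is bounded in $C^r$. This gives the case $j=0$, and \eqref{eq:system0} gives the other cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
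Let $S(x)=\int_0^xh_\delta$ and $S_\eps(x)=\int_0^xh_\delta\chi_\eps$. Fix $u_0<0$ and put $\lambda'=\lambda e^{\beta u_0/4}$. The derivatives of $S_\eps$ are bounded, so It\^o's formula, \eqref{eq:scale} and \eqref{eq:cutoff} give
\[
E\big[S_\eps(\alpha_\lambda(0))-S_\eps(\alpha_\lambda(u_0))\big]=\int_{\lambda'}^\lambda\nu^\delta_t(h_\delta\chi_\eps)\,dt+O(|u_0|\eps^{1+2\delta_1}).
\]
We have $|S_\eps(x)-S_\eps(y)|\le1+|x-y|$, and the increments of $\alpha_\lambda$ are integrable. Let $\eps\to0$, using dominated convergence on the left and monotone convergence on the right. With $V=S(\alpha_\lambda(0))$ and $V_0=S(\alpha_\lambda(u_0))$ we get
\[
E[V-V_0]=\int_{\lambda'}^\lambda E[h_\delta(\alpha_t(0))]\,dt .
\]

Put $V_1=S(\alpha_{\lambda'}(0))$. By \eqref{eq:shoot} the expected number of points in $(\lambda',\lambda]$ is $E[V-V_1]$. We have $0\le V_1\le V$ and $V_1\ed V_0$, so
\[
E[V\wedge R-V_1\wedge R]=E[V\wedge R-V_0\wedge R].
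\]
As $R\to\infty$, monotone and dominated convergence give $E[V-V_1]=E[V-V_0]$. Almost surely $0$ is not a point of the process, so the first equality in \eqref{eq:density} follows.

By Lemma \ref{lem:smooth}, $\nu_\lambda^\delta$ has a density with a rapidly convergent Fourier series. Integrating this series against $h_\delta\in L^1$ gives $2\pi\rho_{\beta,\delta}=\sum_{k\in\Z}c_k(\delta)q_k$. This is the second equality. Since $|c_k|\le1$, the lemma also gives the smoothness and decay statements. A positive definite sequence is the sequence of Fourier coefficients of a positive measure, so uniqueness follows from Proposition \ref{prop:unique}.
\end{proof}

\section{Results for solvable parameters}\label{sec:solvable}

\subsection{Finite formulas}

Let $\eta=n$ be a positive integer. By \eqref{eq:modes}, $\cL_{\delta,n}$ preserves the trigonometric polynomials of degree at most $n$. If we write $\mu_\lambda(e_k)=\lambda^{2n\delta_1/\kappa}y_k(\lambda)$, the equations with $|k|\le n$ become the closed system
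\begin{equation}\label{eq:finite}
y_k'=iky_k+\frac1{\kappa\lambda}\Big[(k-\bar\delta)(k-n)(y_{k+1}-y_k)+(k+\delta)(k+n)(y_{k-1}-y_k)\Big].
\end{equation}

\begin{lemma}\label{lem:finite}
The system \eqref{eq:finite} has a unique entire solution with $y_k(0)=1$ for $|k|\le n$. There is a $(\delta,n)$-solution $\mu^{n}$ with $\mu^n_\lambda(e_k)=\lambda^{2n\delta_1/\kappa}y_k(\lambda)$ for $|k|\le n$.
\end{lemma}

\begin{proof}
Write \eqref{eq:finite} as $\mathbf y'=(i\mathbf B+\mathbf M/(\kappa\lambda))\mathbf y$, where $\mathbf B=\operatorname{diag}(k)$. The matrix $\mathbf M$ is the transpose of $2(XD-nH)-2n\delta_1$ acting on the trigonometric polynomials of degree at most $n$. This operator sends a function of the form $\theta^j+O(\theta^{j+1})$ to
\[
-j(2n+1+2\delta_1-j)\,\theta^j+O(\theta^{j+1}).
\]
It is therefore triangular in the basis $e_{-n}(e_1-1)^j$, $0\le j\le2n$. It has the simple eigenvalue $0$, and its other eigenvalues are negative. Since $\mathbf M\mathbf 1=0$, the Taylor coefficients of $\mathbf y$ are determined by
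\begin{equation}\label{eq:taylor}
\mathbf y_0=\mathbf 1,\qquad \mathbf y_j=i(j-\mathbf M/\kappa)^{-1}\mathbf B\mathbf y_{j-1},
\end{equation}
and the series is entire.

The Feynman--Kac formula gives positive measures $\mu_\lambda^{n,\eps}$, $\lambda\ge\eps$, that satisfy \eqref{eq:weak} and start from a mass $\eps^{2n\delta_1/\kappa}$ at $0$. The corresponding solution $\mathbf y^\eps$ of \eqref{eq:finite} has $\mathbf y^\eps(\eps)=\mathbf 1=\mathbf y(\eps)+O(\eps)$. The matrices $t^{\mathbf M/\kappa}$ are bounded for $t\ge1$. Hence variation of constants and Gronwall's inequality give $\mathbf y^\eps-\mathbf y=O(\eps)$ locally uniformly. Take $\mu^n$ to be a subsequential limit of $\mu^{n,\eps}$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $n\ge0$ and $s\ge1$ be integers.
\begin{enumerate}
\item[(i)] If $\delta=n-s\kappa$, then $\nu^\delta=\cT_{0,\delta}\,\cT_{0,\delta+\kappa}\cdots\cT_{0,n-\kappa}\,\nu^n$.
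\item[(ii)] If $s\kappa=n$, then for every $\delta$ the family $\nu^\delta$ is a constant multiple of $\cT_{\delta,0}\,\cT_{\delta,\kappa}\cdots\cT_{\delta,n-\kappa}\,\mu^n$.
\end{enumerate}
In both cases the first operation is convolution with $h_n$. It produces a trigonometric polynomial and uses only the Fourier coefficients with $|k|\le n$.
\end{proposition}

\begin{proof}
For (i), iterate \eqref{eq:step}. For (ii), apply Proposition \ref{prop:shift} $s$ times and then Proposition \ref{prop:unique}. The last statement holds because $c_k(n)=0$ for $|k|>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Use (i) with $\delta=\kappa=n-(s-1)\kappa$. After the first convolution the density is $\frac1{2\pi}\sum_{|k|\le n}c_k(n)q_{k,n}(\lambda)e^{-ik\theta}$, where $c_k(n)=(-1)^k\binom{2n}{n+k}/\binom{2n}n$. If $\psi_s$ has this density, then $\varphi_1$ has law $\nu^\kappa_\lambda$. Now apply \eqref{eq:palm} and \eqref{eq:density}.
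\end{proof}

\subsection{Linear differential equations}

Call a family of distributions on $\T$, indexed by $\lambda>0$, \emph{$\theta$-finite} if it is annihilated by a nonzero differential operator in $\theta$ whose coefficients are polynomials in $\lambda$ and $e^{i\theta}$. Equivalently, its Fourier coefficients satisfy a nontrivial linear recurrence with coefficients polynomial in $k$ and $\lambda$. A family of trigonometric polynomials of degree at most $n$ is $\theta$-finite, because $\prod_{|k|\le n}(D-ik)$ annihilates it.

\begin{lemma}\label{lem:closure}
If a family of finite measures $\mu$ is $\theta$-finite, then so are $f\mapsto\mu_\lambda(C_\xi f)$ and $f\mapsto\mu_\lambda(F_bf)$.
\end{lemma}

\begin{proof}
The first operation multiplies the $k$th Fourier coefficient by $c_k(\xi)$. For integer $\xi$ the result is a trigonometric polynomial of bounded degree. Otherwise $c_{k+j}(\xi)/c_k(\xi)$ is a nonzero rational function of $k$, and we get a new recurrence after clearing denominators.

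For the second operation, restrict the measures to $(0,2\pi)$ and use the coordinate $x=\cot(\theta/2)$. Both $e^{i\theta}$ and $d\theta/dx$ are rational in $x$. So we get tempered distributions on $\R$ that are annihilated by a nonzero operator with coefficients polynomial in $x$ and $\lambda$. This property is preserved by the Fourier transform. It is also preserved under multiplication by a smooth nonvanishing function $g$ of tempered growth with $g'/g$ rational in $x$ and $\lambda$. Indeed, we replace $\partial_x$ by $\partial_x-g'/g$ and clear denominators.

By \eqref{eq:Ut}, our operation multiplies the measure by $h_\delta$, convolves it with the law of $\tau G$, and divides it by $h_\delta$. The logarithmic derivative of $h_\delta$ with respect to $x$ is rational. The convolution multiplies the Fourier transform by $(1-i\tau\zeta)^{-b}$, where $\zeta$ is the dual variable. So all three steps preserve the property.

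Returning to $\T$, we get a nonzero operator $P$ that sends the new measures to distributions supported at $0$. Their order is at most the order $r$ of $P$. Hence $(1-e^{i\theta})^{r+1}P$ annihilates the new measures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(a)]
Let
\[
p(\lambda,\theta)=\frac1{2\pi}\sum_{k\in\Z}c_k(\delta)q_k(\lambda)e^{-ik\theta}
\]
be the density of $f\mapsto\nu_\lambda^\delta(C_\delta f)$. It is smooth by Lemma \ref{lem:smooth}, and $\rho(\lambda)=p(\lambda,0)$. It is also $\theta$-finite. This is clear for integer $\delta$, and follows from Proposition \ref{prop:finite} and Lemma \ref{lem:closure} for all other solvable pairs.

Let $t_j(\lambda)$ be the Taylor coefficients of $p$ at $\theta=0$ in the variable $z=e^{i\theta}-1$. Write an annihilating operator as $\sum P_{l,m}(\lambda)z^l\partial_z^m$, and let $d$ be the largest value of $m-l$ with $P_{l,m}\ne0$. The coefficient of $z^{j-d}$ shows that
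\[
t_j(\lambda)\sum_{m-l=d}P_{l,m}(\lambda)\,j(j-1)\cdots(j-m+1)
\]
is a combination of $t_0,\dots,t_{j-1}$ with coefficients in $\C[\lambda]$. For all large $j$ the displayed sum is a nonzero polynomial in $\lambda$. So the $t_j$ span a finite-dimensional space over $\C(\lambda)$.

By \eqref{eq:reflection} we have $\partial_\lambda p=\cL_{0,-1-\bar\delta}^*\,p$. Hence every derivative of $\rho$ is a finite combination of the $t_j$ with coefficients in $\C[1/\lambda]$. The derivatives of $\rho$ are therefore linearly dependent over $\C(\lambda)$.
\end{proof}

\section{Analytic properties of the one-point function}\label{sec:analytic}

\subsection{The amplitudes}

In this section $\eta$ is real. Write $\cL_{\delta,\eta}=D+\lambda^{-1}\cM$. By \eqref{eq:modes}, the coefficient of $e_k$ in $\cM e_k$ is $-\sigma_k$. A formal series
\[
f_k=e^{-ik\lambda}\lambda^{\sigma_k}\sum_{j\ge0}f_{k,j}(\theta)\lambda^{-j},\qquad f_{k,0}=e_k,
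\]
solves $(\partial_\lambda+\cL_{\delta,\eta})f_k=0$ if and only if
\[
(D-ik)f_{k,j+1}+(\cM+\sigma_k-j)f_{k,j}=0,\qquad j\ge0 .
\]
The $j$th equation determines all Fourier coefficients of $f_{k,j+1}$ except the $k$th. That one is fixed by the $e_k$ component of the next equation, where it appears with the factor $-(j+1)$. The $e_k$ component of the equation with $j=0$ holds automatically.

So there is exactly one such series. We have $f_{k,j}=\sum_{|l|\le j}P_{j,l}(k)e_{k+l}$, where $P_{j,l}$ is a polynomial in $k,\delta_1,\delta_2,\eta$. The truncation $f_k^{[m]}$ to the terms with $j\le m$ satisfies
\begin{equation}\label{eq:residual}
(\partial_\lambda+\cL_{\delta,\eta})f_k^{[m]}=e^{-ik\lambda}\lambda^{\sigma_k-m-1}(\cM+\sigma_k-m)f_{k,m}.
\end{equation}
Let $\mu$ be a $(\delta,\eta)$-solution. By \eqref{eq:weak}, \eqref{eq:mass} and \eqref{eq:residual}, the limit
\[
A_k(\mu)=\lim_{\lambda\to\infty}\mu_\lambda\big(f_k^{[m]}\big)
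\]
exists for $m>\Re\sigma_k+4|\delta\eta|/\kappa$ and does not depend on $m$. For large $m$ the convergence is uniform when $\delta$, $\eta$ and $\mu_1(\T)$ are bounded. Thus $A_k$ is continuous along convergent sequences of solutions.

For $k\ge1$ put
\[
\gamma_k(\delta)=\frac{\Gamma(1+(\delta+k)/\kappa)}{\Gamma(1+(\bar\delta+1-k)/\kappa)},
\]
and consider the relation
\begin{equation}\label{eq:relation}
A_k(\mu)=e^{-i\pi(\delta_1+\eta)/\kappa}\,\gamma_k(\delta)\gamma_k(\eta)\,A_{k-1}(\mu).
\end{equation}

\begin{lemma}\label{lem:selberg}
Relation \eqref{eq:relation} holds for $\eta=n$, $\mu=\mu^n$ and $1\le k\le n$.
\end{lemma}

The lemma is proved in Section \ref{subs:selberg}. We now transfer it to $\eta=0$.

\begin{proposition}\label{prop:amplitude}
We have $A_0(\nu^\delta)=1$, and \eqref{eq:relation} holds for $\eta=0$, $\mu=\nu^\delta$ and all $k\ge1$.
\end{proposition}

\begin{proof}
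For $\eta=0$ we have $f_0=1$, which gives the first claim.

Taylor's formula for $U_t$ gives $F_bf\sim\sum_j\binom{-b}j\tau^jX^jf$ in $C^\infty(\T)$ as $\lambda\to\infty$, and this expansion may be differentiated in $\lambda$. So \eqref{eq:intertwine} holds for formal series. Apply $C_{\eta+\kappa}F_b$ to the series $f_k$ with parameter $\eta$. The result is a formal solution with parameter $\eta+\kappa$ and leading term $c_k(\eta+\kappa)e_k$. By uniqueness it is $c_k(\eta+\kappa)$ times the series $f_k$ for that parameter. Since masses grow at most polynomially, this gives
\[
A_k(\cT_{\delta,\eta}\mu)=c_k(\eta+\kappa)A_k(\mu).
\]
By \eqref{eq:ck} and the functional equation of $\Gamma$,
\[
c_k(\eta+\kappa)\gamma_k(\eta+\kappa)=-c_{k-1}(\eta+\kappa)\gamma_k(\eta).
\]
Hence \eqref{eq:relation} for $\mu$ with parameter $\eta+\kappa$ implies \eqref{eq:relation} for $\cT_{\delta,\eta}\mu$ with parameter $\eta$. By Lemma \ref{lem:selberg}, for every $\eta=n-s\kappa>-1/2$ with $n\ge1$ there is a $(\delta,\eta)$-solution that satisfies \eqref{eq:relation} for $1\le k\le n$.

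Choose pairs $(n,s)$ with $n\to\infty$ and $n-s\kappa\to0$, which is possible for every $\kappa>0$. Normalize the corresponding solutions to have mass one at $\lambda=1$. By \eqref{eq:mass} a subsequence converges, and by Proposition \ref{prop:unique} its limit is $\nu^\delta$. The continuity of $A_k$ and $\gamma_k$ finishes the proof.
\end{proof}

For example, $\delta=1$ gives $A_1=e^{-i\pi/\kappa}\Gamma(1+2/\kappa)$, and $\beta=4$, $\delta=2$ gives $A_2=3/2$. Both values agree with the explicit solutions in \cite[Section 5.2]{QV}.

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
Take $\eta=0$, fix $m$, and write $A_k=A_k(\nu^\delta)$. Set
\[
z_k(\lambda)=\sum_{j\le m}\lambda^{-j}\nu^\delta_\lambda(f_{k,j}).
\]
By \eqref{eq:residual} and Lemma \ref{lem:smooth}, for every $r$ and all $\lambda\ge1$,
\[
\big(e^{-ik\lambda}\lambda^{\sigma_k}z_k\big)'=O\big(\lambda^{\Re\sigma_k-m-1}(1+|k|)^{-r}\big).
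\]
For the finitely many $k$ with $\Re\sigma_k<m$, integrate from $\lambda$ to $\infty$. For the others, integrate from $1$ to $\lambda$. This gives, uniformly in $k$,
\[
z_k=A_ke^{ik\lambda}\lambda^{-\sigma_k}\mathbf 1(\Re\sigma_k<m)+O\big(\lambda^{1-m}(1+|k|)^{-r}\big).
\]

We have $z=(I+\sum_{j=1}^m\lambda^{-j}T_j)q$, where $T_j$ is supported within distance $j$ of the diagonal and its entries along each diagonal are polynomial in $k$. The coefficients of the formal inverse have the same form. We apply this inverse, truncated at order $m$, and bound the error by Lemma \ref{lem:smooth}. Summing against $c_k(\delta)$ and using that $m$ is arbitrary, we obtain \eqref{eq:expansion} with
\begin{equation}\label{eq:akj}
a_k=c_k(\delta)A_k,\qquad a_{k,j}=A_k\sum_{|l|\le j}Q_{j,l}(k)\,c_{k+l}(\delta),
\end{equation}
for certain polynomials $Q_{j,l}$. Formula \eqref{eq:ak} follows from Proposition \ref{prop:amplitude} and \eqref{eq:ck}. Since $\cL_{\delta,0}$ is real, we have $f_{-k}=\bar f_k$ and $a_{-k}=\bar a_k$.

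Finally, a remainder $R=O(\lambda^{-m})$ in \eqref{eq:expansion} has bounded derivatives of all orders on $[1,\infty)$, by Lemma \ref{lem:smooth}. The Landau--Kolmogorov inequality $\|R^{(r)}\|_\infty^2\le C\|R\|_\infty\|R^{(2r)}\|_\infty$ on $[\lambda,\infty)$ gives $R^{(r)}=O(\lambda^{-m/2})$. This justifies termwise differentiation.
\end{proof}

\subsection{Differential transcendence}

Assume that $(\beta,\delta)$ is not solvable. Then $\kappa$ is irrational, $\delta$ is not an integer, and no $a_k$ vanishes. The next lemma is proved in Section \ref{subs:independence}.

\begin{lemma}\label{lem:independence}
Let $\mathcal J$ be a finite family of distinct multisets $\{j_1,\dots,j_d\}$ of integers, all with the same sum and the same sum of squares. Suppose that rational functions $R_{\mathbf j}$ satisfy
\[
\sum_{\mathbf j\in\mathcal J}R_{\mathbf j}(k)\,a_{k+j_1}\cdots a_{k+j_d}=0
\]
for all large integers $k$. Then every $R_{\mathbf j}$ is zero.
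\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(b)]
Suppose that $2\pi\rho$ satisfies an equation $P=0$ of order $r$ for large $\lambda$. Let $d\ge1$ be the total degree of $P$ in the function and its derivatives. Its part of degree $d$ defines a nonzero symmetric $d$-linear form $\tilde P$ on $\mathbb K^{r+1}$, where $\mathbb K=\C((1/\lambda))$.

Write the $k$th summand of \eqref{eq:expansion}, together with its first $r$ derivatives, as $a_ke^{ik\lambda}\lambda^{-\sigma_k}v_k$ with $v_k\in\mathbb K^{r+1}$. By \eqref{eq:akj} and \eqref{eq:ck}, each coefficient of $v_k$ is a rational function of $k$ without poles at the integers. Moreover
\[
v_k=(1,ik,\dots,(ik)^r)+O(1/\lambda),
\]
so $v_0,\dots,v_r$ is a basis of $\mathbb K^{r+1}$.

Substitute \eqref{eq:expansion} in the equation, and put $x=\lambda-(2\delta_2/\kappa)\log\lambda$. A product of summands with indices $k_1,k_2,\dots$ carries the factor $e^{iKx}\lambda^{-2N/\kappa}$, where $K=\sum k_i$ and $N=\sum k_i^2$. We obtain
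\[
0\sim\sum_{K,N}e^{iKx}\lambda^{-2N/\kappa}S_{K,N},\qquad S_{K,N}\in\mathbb K,
\]
with finitely many terms above any given power of $\lambda$. Since $\kappa$ is irrational, different values of $N$ contribute different powers of $\lambda$. A nonzero trigonometric polynomial in $x$ cannot tend to zero. Looking at the largest power present, we conclude that every $S_{K,N}$ vanishes.

Fix $l_1,\dots,l_d\in\{0,\dots,r\}$. Let $\mathcal J$ be the finite family of all multisets of $d$ integers that have the same sum and sum of squares as $\{l_1,\dots,l_d\}$. For a large integer $k$ take
\[
K=\sum_i(k+l_i),\qquad N=\sum_i(k+l_i)^2 .
\]
Then $K^2>(d-1)N$. By the Cauchy--Schwarz inequality, products of fewer than $d$ summands do not contribute to $S_{K,N}$. Hence
\[
0=S_{K,N}=\sum_{\mathbf j\in\mathcal J}n_{\mathbf j}\,a_{k+j_1}\cdots a_{k+j_d}\,\tilde P(v_{k+j_1},\dots,v_{k+j_d}),
\]
where $n_{\mathbf j}$ is the number of orderings of $\mathbf j$.

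Apply Lemma \ref{lem:independence} to the coefficient of each power of $\lambda$. It shows that every coefficient of $\tilde P(v_{k+l_1},\dots,v_{k+l_d})$ vanishes as a rational function of $k$. At $k=0$ this gives $\tilde P(v_{l_1},\dots,v_{l_d})=0$. Thus $\tilde P$ vanishes on all tuples of basis vectors, which is a contradiction.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:selberg}}\label{subs:selberg}

For $\eta=n$ and $|k|\le n$, the $f_{k,j}$ are trigonometric polynomials of degree at most $n$. So $A_k(\mu^n)$ depends only on the solution $\mathbf y$ of \eqref{eq:finite}.

Fix $\delta_2$ and let $\delta_1$ be complex with $\Re\delta_1>-1/2$, reading $\bar\delta$ as $\delta_1-i\delta_2$. By \eqref{eq:taylor}, $\mathbf y$ is holomorphic in $\delta_1$. Since $i\mathbf B$ is skew-adjoint, Gronwall's inequality bounds $\mathbf y$ by a power of $\lambda$ on $[1,\infty)$, locally uniformly in $\delta_1$. By \eqref{eq:residual}, both sides of \eqref{eq:relation} are then holomorphic in $\delta_1$. So we may assume that $\delta_1$ is real and larger than $n+\kappa$.

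\emph{Step 1: an integral formula for $\mathbf y$.} Put $p=(1+\bar\delta-n)/\kappa$, so that $\Re p>1$. On $[0,1]^{2n}$ let
\[
W=\prod_je^{i\lambda(u_j-1/2)}u_j^{p-1}(1-u_j)^{\bar p-1}\prod_{j<l}|u_j-u_l|^{2/\kappa},\qquad
\Pi_k=\prod_{j\le n+k}u_j\prod_{j>n+k}(1-u_j).
\]
Define $J_k=\int W\Pi_k$ for $|k|\le n$, and $I_k=\int W\Pi_ku_{2n}$ for $-n\le k<n$. By symmetry,
\[
J_k'=ikJ_k+i(n-k)I_k-i(n+k)I_{k-1}.
\]

Next expand $0=\int\partial_{u_{2n}}(W\Pi_ku_{2n})$. The one-variable factors give $i\lambda I_k+pJ_k-\bar pJ_{k+1}$. Symmetrize the term containing $1/(u_{2n}-u_j)$ in its two variables. It then gives $-J_{k+1}/\kappa$ if $j\le n+k$, and $J_k/\kappa$ otherwise. Therefore
\[
i\kappa\lambda I_k=(k+1+\delta)J_{k+1}+(k-\bar\delta)J_k .
\]
Together with \eqref{eq:ck}, these two identities show that the entire functions $(-1)^kJ_k/c_k(\delta)$ solve \eqref{eq:finite} and have a common value $C$ at $\lambda=0$. So $J_k=C(-1)^kc_k(\delta)y_k$.

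\emph{Step 2: asymptotics.} Symmetrize $\Pi_k$ and restrict the integral to $u_1<\dots<u_{2n}$. Move the ordered points from $[0,1]$ to the polygonal path through $0$, $iR$, $1+iR$, $1$. We use principal powers of $u_j$, $1-u_j$ and $u_l-u_j$ for $j<l$, all of which have nonnegative real part. The integrand is holomorphic near the interior of the moving simplex and vanishes on its boundary. By Stokes' theorem the integral does not depend on $R$.

For $\lambda>0$, the configurations with a point on the horizontal part contribute nothing as $R\to\infty$. On the two remaining rays substitute $u=iv/\lambda$ and $u=1+iv/\lambda$, and expand in powers of $1/\lambda$. Put
\[
s_l=\frac{(n-l)(\bar\delta-l)}\kappa,\qquad t_l=\frac{(n+l)(\delta+l)}\kappa,\qquad\text{so that}\qquad s_l+t_l=\sigma_l+\frac{2n\delta_1}\kappa .
\]
The part of $J_k$ with $n+l$ points on the right ray is $e^{il\lambda}\lambda^{-s_l-t_l}$ times an asymptotic power series in $1/\lambda$. For $l=k$ the constant term of this series is
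\[
B_k=e^{i\pi(s_k-t_k)/2}L_{n-k}(p)\,L_{n+k}(\bar p).
\]
Here $L_m$ is the Laguerre form of Selberg's integral \cite[Chapter 4]{ForBook}:
\[
L_m(p)=\int_{(0,\infty)^m}\prod_jv_j^{p-1}e^{-v_j}\prod_{j<l}|v_j-v_l|^{2/\kappa}dv
=\prod_{j=1}^m\frac{\Gamma(p+\frac{j-1}\kappa)\,\Gamma(1+\frac j\kappa)}{\Gamma(1+\frac1\kappa)}.
\]
In particular $B_k\ne0$, and hence $C\ne0$.

Insert these expansions in $\mu^n_\lambda(f_k^{[m]})$. This expression has a limit, so its oscillating terms that do not decay must cancel. The remaining term gives $B_k=C(-1)^kc_k(\delta)A_k(\mu^n)$. For $1\le k\le n$ we have
\[
\frac{B_k}{B_{k-1}}=e^{-i\pi(\delta_1+n)/\kappa}\,
\frac{\Gamma\big(\frac{\delta+k}\kappa\big)}{\Gamma\big(\frac{\bar\delta+1-k}\kappa\big)}\,\gamma_k(n),
\qquad
-\frac{c_{k-1}(\delta)}{c_k(\delta)}=\frac{\delta+k}{\bar\delta+1-k}.
\]
Multiplying these two ratios proves \eqref{eq:relation}.\qed

\subsection{Proof of Lemma \ref{lem:independence}}\label{subs:independence}

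After a shift of $k$ we may assume that all entries of the multisets are nonnegative. Encode a multiset by the sequence $\mathbf m=(m_l)_{l\ge1}$ with $m_l=\#\{i:j_i\ge l\}$. These sequences are distinct, and they have common values of $\sum m_l$ and $\sum lm_l$. We have
\[
a_{k+j_1}\cdots a_{k+j_d}=a_k^d\prod_{l\ge1}(a_{k+l}/a_{k+l-1})^{m_l}.
\]
By \eqref{eq:ak} and the reflection formula, for large $k$ the ratio $a_k/a_{k-1}$ is a nonzero constant times $g(k)w(k)$, where
\begin{gather*}
g(k)=\Gamma\big(\tfrac{k+\delta}\kappa\big)\,\Gamma\big(1+\tfrac k\kappa\big)\,\Gamma\big(1+\tfrac{k-1-\bar\delta}\kappa\big)\,\Gamma\big(\tfrac{k-1}\kappa\big),\\
w(k)=\sin\tfrac{\pi(k-1-\bar\delta)}\kappa\,\sin\tfrac{\pi(k-1)}\kappa .
\end{gather*}
Note that $Q(k)=g(k+\kappa)/g(k)$ is a polynomial of degree four.

Fix one of the sequences and call it $\mathbf m^0$. By Stirling's formula and the two common values, $\prod_lg(k+l)^{m_l-m_l^0}$ has an asymptotic series $u_{\mathbf m}\in1+k^{-1}\C[[1/k]]$ as $k\to\infty$ through the reals. This series satisfies
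\begin{equation}\label{eq:kappashift}
u_{\mathbf m}(k+\kappa)=u_{\mathbf m}(k)\prod_lQ(k+l)^{m_l-m_l^0}.
\end{equation}
Each product $\prod_lw(k+l)^{m_l}$ is a Laurent polynomial in $z=e^{2\pi ik/\kappa}$ of top degree exactly $\sum m_l$.

Divide the assumed relation by $a_k^d\prod_lg(k+l)^{m_l^0}$ and collect the powers of $z$. Since $\kappa$ is irrational, a nonzero Laurent polynomial in $z$ cannot tend to zero along the integers. So the asymptotic series that multiplies each power of $z$ vanishes. The top power gives
\[
\sum_{\mathbf m}b_{\mathbf m}R_{\mathbf m}u_{\mathbf m}=0\qquad\text{in }\C((1/k)),
\]
with nonzero constants $b_{\mathbf m}$. It remains to show that the $u_{\mathbf m}$ are linearly independent over $\C(k)$.

Suppose not, and take a relation with the fewest terms. By \eqref{eq:kappashift}, replacing $k$ by $k+\kappa$ gives a relation among the same series. By minimality it is proportional to the first. Hence there are $\mathbf m\ne\mathbf m'$ and a nonzero rational function $R$ with
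\[
\prod_lQ(k+l)^{m_l-m_l'}=\frac{R(k+\kappa)}{R(k)}.
\]
The right side has as many zeros as poles in each coset of $\kappa\Z$.

Fix a root $x_0$ of $Q$. For $j\in\Z$ let $n_j$ be the number of roots of $Q$ in $x_0+j+\kappa\Z$, counted with multiplicity. These cosets are distinct because $\kappa$ is irrational, so the sequence $(n_j)$ is nonzero and finitely supported. Counting zeros and poles gives $\sum_l(m_l-m_l')n_{j+l}=0$ for all $j$. This says that a product of two nonzero Laurent polynomials is zero, which is impossible.\qed

\begin{thebibliography}{99}
\small
\bibitem{Ao} K. Aomoto. Jacobi polynomials associated with Selberg integrals. \emph{SIAM J. Math. Anal.} 18, 1987.
\bibitem{As} T. Assiotis. BKT transition for $\Sineb$. arXiv:2610.13484.
\bibitem{AN21} T. Assiotis and J. Najnudel. The boundary of the orbital beta process. \emph{Mosc. Math. J.} 21, 2021.
\bibitem{AN26} T. Assiotis and J. Najnudel. Moments of C$\beta$E field partition function, $\Sineb$ correlations and stochastic zeta. arXiv:2602.08739.
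\bibitem{CT} A. Comtet and Y. Tourigny. Excursions of diffusion processes and continued fractions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47, 2011.
\bibitem{DM} L. Dumaz and M. Malvy. Long-range correlation of the $\Sineb$ point process. arXiv:2603.15289.
\bibitem{Fang} W. Fang. Joint continuity and Selberg--ODE equivalence for the $\Sineb$ pair correlation function. arXiv:2609.17596.
\bibitem{ForBook} P. J. Forrester. \emph{Log-gases and random matrices}. Princeton University Press, 2010.
\bibitem{For21} P. J. Forrester. Differential identities for the structure function of some random matrix ensembles. \emph{J. Stat. Phys.} 183, 2021.
\bibitem{FLT} P. J. Forrester, S.-H. Li and A. K. Trinh. Asymptotic correlations with corrections for the circular Jacobi $\beta$-ensemble. arXiv:2008.13124.
\bibitem{FR} P. J. Forrester and E. M. Rains. A Fuchsian matrix differential equation for Selberg correlation integrals. \emph{Comm. Math. Phys.} 309, 2012.
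\bibitem{GK} D. M. Gangardt and A. Kamenev. Replica treatment of the Calogero--Sutherland model. \emph{Nuclear Phys. B} 610, 2001.
\bibitem{Ha} Z. N. C. Ha. Fractional statistics in one dimension: view from an exactly solvable model. \emph{Nuclear Phys. B} 435, 1995.
\bibitem{Hal} F. D. M. Haldane. Effective harmonic-fluid approach to low-energy properties of one-dimensional quantum fluids. \emph{Phys. Rev. Lett.} 47, 1981.
\bibitem{KS} R. Killip and M. Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math. J.} 146, 2009.
\bibitem{LQVV} Y. Li, Y. Qu, B. Valk\'o and B. Vir\'ag. Analyticity of $\Sineb$ pair correlations. arXiv:2611.26344.
\bibitem{LV} Y. Li and B. Valk\'o. Operator level limit of the circular Jacobi $\beta$-ensemble. \emph{Random Matrices Theory Appl.} 11, 2022. arXiv:2108.11039.
\bibitem{Liu} D.-Z. Liu. Limits for circular Jacobi beta-ensembles. arXiv:1408.0486.
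\bibitem{MFF} F. G. Malikov, B. L. Feigin and D. B. Fuks. Singular vectors in Verma modules over Kac--Moody algebras. \emph{Funct. Anal. Appl.} 20, 1986.
\bibitem{Nag} H. Nagoya. Realizations of affine Weyl group symmetries on the quantum Painlev\'e equations by fractional calculus. \emph{Lett. Math. Phys.} 102, 2012.
\bibitem{Ok} A. Okounkov. On $n$-point correlations in the log-gas at rational temperature. Preprint, 1997.
\bibitem{PWZ} M. Petkov\v sek, H. S. Wilf and D. Zeilberger. \emph{$A=B$}. A K Peters, 1996.
\bibitem{six} S. Qiu, Y. Qu, L. Yuan, B. Valk\'o and S. Venancio. The pair correlation function of the $\operatorname{Sine}_6$ process. arXiv:2607.26223.
\bibitem{QV} Y. Qu and B. Valk\'o. On the pair correlation function of the $\Sineb$ process. arXiv:2509.15446, revised version.
\bibitem{St} R. P. Stanley. Differentiably finite power series. \emph{European J. Combin.} 1, 1980.
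\bibitem{VV09} B. Valk\'o and B. Vir\'ag. Continuum limits of random matrices and the Brownian carousel. \emph{Invent. Math.} 177, 2009.
\bibitem{VVPalm} B. Valk\'o and B. Vir\'ag. Palm measures for Dirac operators and the $\Sineb$ process. \emph{Stochastic Process. Appl.} 163, 2023.
\end{thebibliography}

\end{document}
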